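# On Reading the Effective Sample Size from a Single Sparse Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective sample size of a network is usually regarded as a property of the model assumed for it. We show that, throughout a large class of sparse exponential random graph models, it can be computed from the observed network without knowing the model. The class allows arbitrary local interactions, reciprocity, nonvanishing triadic closure and unbounded degrees, and no weak dependence condition is imposed. We give one explicit variance estimator that is consistent for every local statistic under every noncritical model in the class. It requires neither fitting nor simulation, and it yields asymptotically exact confidence intervals. Critical models form a null set. The variance is the analytic continuation of a sum of covariances over graph distance, a sum that typically diverges. We also obtain standard errors for maximum likelihood under misspecification, and a confidence region of diameter $O_P(n^{-1/2})$ that is valid at every parameter value, including phase transitions.

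*Key words and phrases:* Asymptotic normality, effective sample size, exponential-family random graph model, misspecification, phase transition, triadic closure, variance estimation.

## 1. Introduction

A network study typically produces one graph, and all uncertainty must be assessed from that graph. Krivitsky and Kolaczyk (2015) asked what its sample size is, and took the scaling of asymptotic variances as the answer. For independent dyads on $n$ vertices they found order $n^2$ in dense models and order $n$ in sparse ones. For triadic closure they gave simulation evidence. They identified two obstacles to a general theory: the Fisher information is intractable, and a central limit theorem must cope with global dependence.

Later results concern particular forms of dependence. Schweinberger and Stewart (2020) prove consistency when dependence is confined to known blocks. Mukherjee (2020) treats sparse models built from degrees, and Chakraborty, van der Hofstad and den Hollander (2026) treat the number of vertices in triangles. Liu, Liu and Lu (2026) prove a normal approximation for the tie count under a two-star penalty and a triangle reward; at bounded mean degree their model has $O(1)$ triangles. Leung and Moon (2019) obtain a central limit theorem for strategic models under a subcriticality condition.

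For a stationary time series, no model is needed to find the effective sample size: one sums the empirical autocovariances. Snijders and Borgatti (1999) sought similarly nonparametric standard errors for networks. Kojevnikov, Marmer and Song (2021) justify summing covariances over graph distance for data observed *on* a network, when dependence decays quickly relative to neighborhood growth. For statistics *of* the network, this sum can diverge even in the Erdős–Rényi model.

Here we show that a model-free answer nevertheless exists. We classify the vertices by their neighborhoods, form one matrix from the counts, and solve one linear system. The result estimates the variance of any local statistic, whichever noncritical local exponential random graph model (ERGM) generated the data. Besides the offset, the analyst supplies only an upper bound on the range of the interactions.

Several ingredients are known. Our enumeration adapts the colored configuration model and entropy of Bordenave and Caputo (2015), who proved large deviation principles for locally tree-like graphs. Gluing small subgraphs to obtain clustering is as in Karrer and Newman (2010). For belief propagation, Watanabe and Fukumizu (2011) noted that the Hessian of the Bethe free energy does not depend on the potentials, and related it to a graph zeta function. Mori and Tanaka (2012) computed Gaussian corrections for random factor graphs. To our knowledge, the variance estimator, its validity for an unknown model, and the inference at phase transitions are new.

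Section 2 defines the models and Section 3 states the main results. Section 4 treats inference on parameters, Section 5 works out an example, and Section 6 discusses limitations. All proofs are in the Supplement.

## 2. Background

Networks have vertex set $\{1,\dots,n\}$ and no self-loops, and are either all directed or all undirected. Cycles and distances refer to the underlying undirected graph. Fix integers $L,K\ge2$. Link two edges if they lie on a common cycle of length at most $L$. A *group* is a class of the resulting equivalence relation, together with its vertices and ties. Let $\mathcal Y_n$ be the set of networks whose groups have at most $K$ vertices, and put

$$\rho(y)=\sum_{\text{groups }B}(|B|-1).$$

We use the offset $-\rho(y)\log n$, which charges each group only for a spanning tree.

For $L=2$, the groups are the nonempty dyads and $\mathcal Y_n$ contains every network. In the directed case $\rho$ is then the number of ties minus the number of mutual dyads. For undirected networks with $L=K=3$, $\rho$ is the number of ties minus one third of the number of transitive ties. These are the two offsets of Krivitsky and Kolaczyk (2015). For $L\ge3$ some restriction on group size is necessary, since each of the $2^{\binom{n-1}2}$ graphs in which vertex 1 is adjacent to all others has $\rho=n-1$.

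To define local statistics, call the vertices *actors*. The *incidence graph* has the actors and the groups as its nodes, and an edge, or *membership*, $(i,B)$ whenever $i\in B$. Fix a *level* $(h,\Delta)$ with $h\ge0$ and $\Delta\ge1$. An actor is *large* if it belongs to more than $\Delta$ groups, and *small* otherwise. Each membership carries two sequences of messages, with $a_0$ and $b_0$ constant:

- $a_j(i,B)$ is a symbol $*$ if $i$ is large, and otherwise the multiset $\{b_{j-1}(i,B'):B'\ni i,\ B'\ne B\}$;
- $b_j(i,B)$ is the isomorphism class of $B$ rooted at $i$, with each other vertex $i'$ labelled by $a_{j-1}(i',B)$.

The *color* of the membership is $(a_h,b_h)$. The *star* of an actor is the multiset of colors of its memberships. The star of a group is its isomorphism class with the vertices colored. The set $\mathcal C$ of possible colors is finite, and the set $\mathcal S$ of possible stars is countable. Write $k_\tau=(k_{\tau c})_{c\in\mathcal C}$ for the color counts of a star $\tau$, $|\tau|$ for their sum, and $N_\tau(y)$ for the number of nodes with star $\tau$.

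A *statistic* of level $(h,\Delta)$ is a sum $T_f=\sum_\tau f_\tau N_\tau$, where $|f_\tau|$ is bounded by a polynomial in $|\tau|$. A *model* of that level is

$$p_\theta(y)\propto n^{-\rho(y)}\exp\Big\{\sum_\tau\theta_\tau N_\tau(y)\Big\},\qquad y\in\mathcal Y_n, \tag{2.1}$$

where the real coefficients satisfy $\theta_\tau\le C(1+|\tau|)$ for some $C$ and are otherwise arbitrary.

Depth $h=0$ covers ties, mutual dyads, cycles of length at most $L$ and, if $L\ge3$, all edgewise shared partner statistics. Depth 1 adds functions of in- and out-degree. Depth 2 adds mixing by degree, with degrees censored at $\Delta+1$. Stars at a higher level determine those at a lower one, so the classes are nested.

A vector $x=(x_\tau)$ is *balanced* if, for each color $c$, the sums of $x_\tau k_{\tau c}$ over actor stars and over group stars agree. Write $e_c(x)$ for the common value. Let $\sigma_\tau$ be $\prod_ck_{\tau c}!$ for an actor star and the number of color-preserving automorphisms for a group star. With $\nu_\tau=e^{\theta_\tau}/\sigma_\tau$, define

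$$\Phi(x)=\sum_\tau x_\tau\Big(1+\log\frac{\nu_\tau}{x_\tau}\Big)+\sum_ce_c(x)\{\log e_c(x)-1\}.$$

A *phase* is a maximizer of $\Phi$ over the balanced $x\ge0$ whose actor coordinates sum to one.

This is a finite-dimensional problem. Let $W(x)=\sum_\tau x_\tau w_\tau\in\mathbb R^\ell$ list the weight of each group star and each small actor star, the total weight of large actors, and the weight of each color at large actors. The constraints are linear in $W$. Let $U$ be the set of nonnegative vectors satisfying them, $U_0$ the space of solutions of the homogeneous constraints, and $d=\dim U_0$. Put

$$F(u)=\sup\{\Phi(x):x\ge0,\ W(x)=u\},\qquad \hat u=W(N(Y))/n .$$

Lemma S.2 shows that $F$ is analytic near its maximizers on $U$, and that these correspond one-to-one to phases. The model is *noncritical* if the Hessian of $F$ on $U_0$ is negative definite at every maximizer. It then has finitely many phases. For each phase $x$, let $\Omega_x$ be the event $|\hat u-W(x)|<\varepsilon$, where $\varepsilon$ is small and fixed.

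## 3. Main results

### 3.1 A Variance Estimator for All Models

Define vectors in $\mathbb R^{\mathcal C}\times\mathbb R^{\mathcal C}\times\mathbb R$ by $r_\tau=(k_\tau,0,1)$ for actor stars, $r_\tau=(0,k_\tau,0)$ for group stars, and $v_c=(\mathbf 1_c,\mathbf 1_c,0)$ for colors. For balanced $x$, set

$$M(x)=\sum_ce_c(x)\,v_cv_c^\top-\sum_\tau x_\tau r_\tau r_\tau^\top,\qquad g_f(x)=\sum_\tau x_\tau f_\tau r_\tau,$$

$$V(f;x)=\sum_\tau x_\tau f_\tau^2+g_f(x)^\top M(x)^{-1}g_f(x). \tag{3.1}$$

The estimator is $\hat V(f)=V(f;N(Y)/n)$, computed on the colors that occur in $Y$ and set to zero if $M$ is singular. Neither $\theta$ nor $K$ enters it. The size of $M$ is bounded as $n$ grows.

**Theorem 3.1.** *Let $Y$ follow a noncritical model of level $(h_0,\Delta_0)$. The probabilities of the events $\Omega_x$ converge to positive limits that sum to one. Let $h\ge h_0$ and $\Delta\ge\Delta_0$, and let $T_f$ be any statistic of level $(h,\Delta)$. For each phase $x$ there are constants $\mu_x$ and $V_x$ such that, conditionally on $\Omega_x$,*

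$$\sqrt n\,(T_f/n-\mu_x)\to N(0,V_x)\ \text{ in distribution},\qquad \hat V(f)\to V_x\ \text{ in probability}.$$

*Moreover, $V_x>0$ unless $T_f$ is constant on each $\mathcal Y_n$.*

The interval $T_f/n\pm z_{\alpha/2}\{\hat V(f)/n\}^{1/2}$ therefore has asymptotic coverage $1-\alpha$ for the limiting per-capita value in the phase that $Y$ occupies. Covariances follow by polarization. For an average over actors with sample variance $S_f^2$, the usual comparison with independent sampling gives

$$\hat n_{\mathrm{eff}}=n\,S_f^2/\hat V(f).$$

The model drops out because $\theta$ enters $\Phi$ linearly. It determines where a maximum lies, but the curvature there depends only on the location, which the data reveal. The proof turns this into a limit theorem by writing the star counts as reweighted independent Poisson variables. A separate argument, based on counting cycles, shows that overstating the level does no harm.

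### 3.2 Critical Models Are Exceptional

For $\eta\in U_0$, let $\theta^\eta_\tau=\theta_\tau+\langle\eta,w_\tau\rangle$. This *saturated family* contains every model of the given level that agrees with $\theta$ on large stars. Its function $F$ is $F_\eta(u)=F(u)+\langle\eta,u\rangle$.

**Proposition 3.2.** *For every $\theta$, the set of $\eta\in U_0$ for which $\theta^\eta$ is noncritical and has a single phase is open, and its complement has Lebesgue measure zero.*

### 3.3 The Sum of Covariances

Regard $f$ as a function on the nodes of the incidence graph. Let $\gamma_j(f,f')$ be the limit in probability, given $\Omega_x$, of $n^{-1}\sum f(i)f'(i')$, summed over nonbacktracking paths of length $j$ from a node $i$ to a node $i'$. Write $\mathbb 1$ for the indicator of actors, and put

$$C_z(f,f')=\sum_{j\ge0}z^j\gamma_j(f,f').$$

**Theorem 3.3.** *In the setting of Theorem 3.1, these limits exist, the series converges for small $|z|$ and extends to a rational function of $z$, and*

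$$V_x=\lim_{z\to1}\Big\{C_z(f,f)-\frac{C_z(f,\mathbb 1)^2}{C_z(\mathbb 1,\mathbb 1)}\Big\}. \tag{3.2}$$

The first term is the analogue of the long-run variance of a time series. The second accounts for the number of actors being fixed.

For example, take the Erdős–Rényi model with mean degree $c$, and let $f$ be the degree minus $c$. Then $\gamma_0(f,f)=c$ and $\gamma_{2j}(f,f)=c^j$ for $j\ge1$, so the sum of covariances diverges when $c\ge1$. The expression in braces is

$$c+\frac{cz^2}{1-cz^2}-\frac{c^2z^4}{1-cz^2}=c+cz^2 .$$

At $z=1$ this gives the correct variance, $2c$.

## 4. Coverage of confidence intervals and regions

We turn to parameters. Suppose the analyst fits the family $\theta_\tau+\langle\vartheta,f_\tau\rangle$, $\vartheta\in\mathbb R^p$, where $\theta$ is fixed and the vector $T=\sum_\tau f_\tau N_\tau$ is a linear function of $W(N)$.

**Corollary 4.1.** *Suppose that the fitted model at $\vartheta^\circ$ and the true model are both noncritical, each with a single phase, and give $T/n$ the same limit. Let $V^\circ$ and $V$ be the respective asymptotic covariance matrices of $T/\sqrt n$, with $V^\circ$ nonsingular. Then the Fisher information of the fitted family at $\vartheta^\circ$ is $nV^\circ+o(n)$, and the maximum likelihood estimate satisfies*

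$$\sqrt n(\hat\vartheta-\vartheta^\circ)\to N\big(0,(V^\circ)^{-1}V(V^\circ)^{-1}\big).$$

Under correct specification, $n\hat V$ estimates the Fisher information without simulation, and Wald intervals are valid. Under misspecification, $\hat V$ supplies the middle of the sandwich, which simulation from the fitted model does not provide.

Theorem 3.1 excludes critical models. A likelihood-type region covers them as well. In a saturated family, define

$$D_n(\eta)=2n\Big\{\max_UF_\eta-F_\eta(\hat u)\Big\},\qquad \hat\eta=-\nabla F(\hat u),$$

where the gradient is taken in $U_0$. Let $R_n=\{\eta\in U_0:D_n(\eta)\le\chi^2_{d,1-\alpha}\}$.

**Theorem 4.2.** *Let $Y$ follow $\theta^\eta$, for any $\eta\in U_0$. There is a rational $\lambda\in(0,d/2]$ such that $D_n(\eta)\to\chi^2_{2\lambda}$ in distribution, and $\lambda=d/2$ if the model is noncritical. Hence $R_n$ has asymptotic coverage at least $1-\alpha$. Moreover, there is a constant $C$ such that, with probability tending to one, $R_n$ lies within distance $Cn^{-1/2}$ of $\hat\eta$.*

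Thus the effective sample size for the parameters is at least of order $n$ everywhere, including at phase coexistence and at critical points.

## 5. Example: Degrees, reciprocity and triangles

At depth $h=0$, the model assigns arbitrary weights to the shape of each group and to the number of groups containing each actor. Let $\bar k$ and $S^2$ be the sample mean and variance of that number. For a sum $\sum_Bf(B)$ over groups, solving the $3\times3$ system in (3.1) gives

$$\hat V(f)=\frac1n\sum_Bf(B)^2+\frac{(S^2-\bar k)\big\{n^{-1}\sum_Bf(B)|B|\big\}^2}{\bar kS^2-(S^2-\bar k)\,n^{-1}\sum_B|B|^2}. \tag{5.1}$$

If only shapes carry weight, there is a single, noncritical phase. In it the membership numbers are Poisson, so the second term vanishes in the limit.

For directed networks with $L=2$ and coefficients $\alpha$ for ties and $\beta$ for mutual dyads, the asymmetric and mutual dyads have per-capita means and variances $e^\alpha$ and $e^{2\alpha+\beta}/2$. The delta method then recovers Theorem 3.2 of Krivitsky and Kolaczyk (2015).

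For undirected networks with $L=K=3$ and coefficients $\alpha$ for ties and $\gamma$ for transitive ties, the Fisher information is asymptotic to

$$n\begin{pmatrix}x_1+9x_3&9x_3\\9x_3&9x_3\end{pmatrix},\qquad x_1=\frac{e^\alpha}2,\quad x_3=\frac{e^{3\alpha+3\gamma}}6 .$$

This proves the scaling seen in their simulations, on the sample space where no two triangles share a tie. Formula (5.1) remains valid when unknown effects of the membership numbers are added.

For undirected networks with $L=2$, $\bar k$ and $S^2$ are the mean and variance of the degrees. Formula (5.1) gives, for the mean degree,

$$\hat n_{\mathrm{eff}}=n\Big(1-\frac{S^2}{2\bar k}\Big).$$

This holds for every noncritical model built from degrees. The corresponding variance was obtained for their two-star model by Liu, Liu and Lu [(2026), equation (2.10)]. A clearly negative value of $\hat n_{\mathrm{eff}}$ is evidence against all of these models at once.

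## 6. Discussion

Within the class (2.1), the precision of a network statistic is determined by the local structure of the network itself. Some assumption on the generating mechanism is unavoidable. Let $Y$ be Erdős–Rényi with mean degree $c+\xi/\sqrt n$, where $\xi$ is uniform on $[-1,1]$. Its likelihood ratio to the case $\xi=0$ has bounded second moment, so it is contiguous to that model. Yet the per-capita variance of its tie count is larger by $1/12$. No estimator can be consistent for both.

Our results have limits. They are pointwise in $\theta$, and we have not studied finite-sample accuracy, which will deteriorate near critical points and when there are many colors. The integer $L$ and an upper bound on the level must be supplied. Groups have bounded size, interactions do not pass through large actors, and covariates are not included. Removing these restrictions remains open.

## Supplement: Proofs

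Throughout, $C$ denotes a constant that may change from line to line.

### S.1 Counting networks with given stars

A message of depth $j$ depends only on a bounded-depth part of the universal cover of the incidence graph. Cutting the cover at a distant generation of actors shows that every star occurs in a *tree network*, meaning a finite network whose incidence graph is a tree.

Let $\mathcal C_*$ be the set of colors that occur at large actors; the color coordinates of $W$ are indexed by it. Gluing branches of tree networks at a new actor shows that every multiset of more than $\Delta$ elements of $\mathcal C_*$ is a star. It follows that the vectors $w_\tau$ generate the group $\mathbb Z^\ell$.

Let $N$ be a balanced vector of counts with $n$ actors. Distribute the actor stars among the labelled vertices, and take $N_\tau$ labelled copies of each group star. Regard each vertex of a group, and each color in an actor star, as a half-edge. Match actor half-edges to group half-edges uniformly at random within each color.

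Call the matching *valid* if no group meets an actor twice, no two groups put ties on the same dyad, and no cycle of length at most $L$ uses ties from different groups. Let $G(N)$ be the probability of validity. A valid matching gives a network whose groups are exactly the chosen ones.

Every node of this network has its assigned star. Indeed, a depth-$j$ message determines the depth-$(j-1)$ message by truncation, and in each star the outgoing messages are the prescribed functions of the incoming ones. Induction on $j\le h$ shows that the true messages are the truncations of the assigned ones.

There are $n!/\prod_{\text{actor }\tau}N_\tau!$ distributions of stars and $\prod_ce_c(N)!$ matchings. Each network with counts $N$ arises $\prod_\tau\sigma_\tau^{N_\tau}\prod_{\text{group }\tau}N_\tau!$ times. Also, $\rho=\sum_ce_c(N)-\sum_{\text{group }\tau}N_\tau$. The total weight in (2.1) of these networks is therefore

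$$\frac{n!}{n^n}\,G(N)\prod_c\frac{e_c(N)!}{n^{e_c(N)}}\prod_\tau\frac{(n\nu_\tau)^{N_\tau}}{N_\tau!}. \tag{S.1}$$

Given $N$, the network is uniformly distributed.

Now let $x$ be balanced and strictly positive, with $\sum_\tau x_\tau|\tau|^j<\infty$ for all $j$. Let bars denote the first $2|\mathcal C|$ coordinates of a vector, and define

$$E=\operatorname{diag}(e_c(x)),\quad J=\begin{pmatrix}0&E\\E&0\end{pmatrix},\quad A=\sum_\tau x_\tau\bar r_\tau\bar r_\tau^\top-\begin{pmatrix}E&0\\0&E\end{pmatrix},\quad\Gamma=J^{-1}A .$$

The matrix $A$ counts ordered pairs of distinct half-edges at a node. The upper left block of $M(x)$ is $J-A$.

**Lemma S.1.** *Suppose that balanced counts $N=N^{(n)}$ with $n$ actors satisfy*

$$N_\tau=0\text{ for }|\tau|>\log n,\qquad\sum_\tau(1+|\tau|)^j\,|N_\tau/n-x_\tau|\to0\text{ for every }j. \tag{S.2}$$

*Then $G(N)\to G_0(x)>0$, where $\log G_0$ is a polynomial in the entries of $A$ and $E^{-1}$ and the group coordinates of $x$. For a uniform network with counts $N$:*

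*(a) The number of cycles of length $j>2L$ in the incidence graph is asymptotically Poisson with mean $\operatorname{tr}(\Gamma^j)/(2j)$.*

*(b) Take a function of the depth-$j$ ball around a node in the universal cover, bounded by a polynomial in the size of the ball. Its sum over nodes, divided by $n$, converges in probability to a constant depending on $x$. In particular,*

$$\gamma_0(f,f')=\sum_\tau x_\tau f_\tau f'_\tau,\qquad\gamma_j(f,f')=\bar g_f^\top\Gamma^{j-1}J^{-1}\bar g_{f'}\quad(j\ge1).$$

*Proof.* We use the method of Bollobás (1980). A fixed number of disjoint pairs of half-edges, of colors $c_1,\dots,c_j$, are all matched with probability $(1+o(1))\prod_i(ne_{c_i}(x))^{-1}$. Summing over nodes, the expected number of cycles of length $j$ tends to $\operatorname{tr}(\Gamma^j)/(2j)$.

Connected subgraphs of bounded size with more edges than nodes have expected number $O((\log n)^C/n)$. Hence the joint factorial moments of cycle counts factorize in the limit. This remains true when cycles are classified by the group stars and group vertices they use. The counts converge to independent Poisson variables, and with probability tending to one no two cycles of length at most $2L$ share a node.

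Call an incidence cycle *bad* if it has length 2, or if the distances between its entry and exit vertices within its groups sum to at most $L$. Bad cycles have length at most $2L$. On the event just described, a matching is valid exactly when it has no bad cycle. To see this, note first that the first two violations of validity are themselves bad cycles. A short network cycle that uses several groups induces a closed trail of length at most $2L$ in the incidence graph. On our event this trail is a single cycle, and it is bad. Conversely, the geodesics along a bad cycle join up to violate validity, since any further intersection between them would create a second short incidence cycle.

The limiting mean number of bad cycles is a polynomial of the stated kind, and it equals $-\log G_0$. Longer cycles are asymptotically independent of the bad ones, which proves (a).

For (b), explore to depth $j$ from two uniformly chosen nodes. The explorations converge to independent branching processes, in which a half-edge of color $c$ leads to a star $\tau$ on the opposite side with probability $x_\tau k_{\tau c}/e_c(x)$. By (S.2) and the same counting, all moments of the ball sizes are bounded. So the mean of the normalized sum converges and its variance tends to zero. Conditioning on validity preserves this, because $G_0>0$. Multiplying the weights along a path gives the formula for $\gamma_j$. ∎

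### S.2 The law of the summary vector

Let $\Lambda(\eta)=\sum_\tau\nu_\tau e^{\langle\eta,w_\tau\rangle}$ for $\eta\in\mathbb R^\ell$. This function is entire, since $\nu_\tau\le C^{1+|\tau|}/\prod_ck_{\tau c}!$ for actor stars. Put $H(u)=\inf_\eta\{\Lambda(\eta)-\langle\eta,u\rangle\}$.

For $u$ in the interior of the cone generated by the $w_\tau$, the function being minimized is strictly convex and coercive. Its minimizer $\eta(u)$ is therefore unique and analytic in $u$. Write

$$x_\tau(u)=\nu_\tau e^{\langle\eta(u),w_\tau\rangle},\qquad\Sigma(u)=\sum_\tau x_\tau(u)w_\tau w_\tau^\top .$$

Then $W(x(u))=u$ and $\nabla^2H=-\Sigma^{-1}$. Let $U^\circ$ be the part of $U$ in this interior. Since $e_c(x)$ is a linear function of $W(x)$, we also write it as $e_c(u)$.

**Lemma S.2.** *On $U$ we have $F(u)=H(u)+\sum_ce_c(u)\{\log e_c(u)-1\}$. The function $F$ is upper semicontinuous, and $F(u)/|u|\to-\infty$ as $|u|\to\infty$. Its maximizers form a nonempty compact subset of $U^\circ$, and the phases are the vectors $x(u)$ at these maximizers.*

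*Proof.* Let $S(x)$ be the first sum in $\Phi$. We use the inequality

$$x\{1+\log(\nu/x)\}\le\nu e^z-zx, \tag{S.3}$$

with equality exactly when $x=\nu e^z$.

Take $z=R|\tau|$ for $|\tau|>j$ and $z=0$ otherwise, with first $R$ and then $j$ large. This shows that sets on which $W$ is bounded and $S$ is bounded below have uniformly small tails $\sum_{|\tau|>j}|\tau|x_\tau$. By Fatou's lemma $S$ is upper semicontinuous. Hence $\sup\{S(x):W(x)=u\}$ is attained when finite, and is a concave, upper semicontinuous function of $u$. By (S.3) its conjugate is $\Lambda$, so it equals $H$. On $U^\circ$ the unique maximizer is $x(u)$.

Next let $\mathsf e=\sum_ce_c\ge1$. Choose $C_1$ so that $\sum_{\text{actor }\tau}\nu_\tau R^{|\tau|}\le Ce^{C_1R}$ for all $R\ge1$. Apply (S.3) with $z=|\tau|\log\mathsf e-C_1\mathsf e$ to actor stars and $z=\log\mathsf e$ to group stars. The total group weight is at least $\mathsf e/K$, and the color sum in $\Phi$ is at most $\mathsf e\log\mathsf e$. Thus

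$$\Phi\le C(1+\mathsf e)-(\mathsf e/K)\log\mathsf e .$$

This proves the decay of $F$ and the existence of phases.

Finally, suppose a phase $x$ has $x_\tau=0$. Take a tree network containing $\tau$, with $n'$ actors and counts $N'$. Let $q_1\ge1$ be the number of its nodes whose stars have zero weight under $x$. Let $q_2$ be the number of its memberships whose colors have $e_c(x)=0$. Both ends of such a membership are counted in $q_1$, and these memberships form a forest, so $q_1-q_2\ge1$. Therefore

$$\Phi\big((1-\epsilon)x+\epsilon N'/n'\big)-\Phi(x)=\frac{q_1-q_2}{n'}\,\epsilon\log\frac1\epsilon+O(\epsilon)>0$$

for small $\epsilon$, a contradiction. So every phase is strictly positive, and $W(x)\in U^\circ$. ∎

The empty network shows that $\hat u$ lies in $u^0+n^{-1}(\mathbb Z^\ell\cap U_0)$, where $u^0$ is the summary of one isolated actor. This lattice has full rank in $U_0$, because the constraints are rational.

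**Lemma S.3.** *There are constants $c_n$ and a positive analytic function $\kappa$ on $U^\circ$ such that, at lattice points,*

$$P(\hat u=u)=c_n\{\kappa(u)+o(1)\}e^{nF(u)}\quad\text{uniformly on compact subsets of }U^\circ, \tag{S.4}$$

$$P(\hat u=u)\le c_n\{n(2+|u|)\}^Ce^{nF(u)}\quad\text{on }U. \tag{S.5}$$

*Given $\hat u=u_n\to u\in U^\circ$, condition (S.2) holds in probability with $x=x(u)$, and*

$$\frac{T_f-n\sum_\tau f_\tau x_\tau(u_n)}{\sqrt n}\to N(0,\omega^2),\qquad\omega^2=\min_a\sum_\tau x_\tau(u)\big(f_\tau-\langle a,w_\tau\rangle\big)^2 .$$

*Proof.* Under $\Pi_u$, let the $N_\tau$ be independent Poisson variables with means $nx_\tau(u)$. On the event $W(N)=nu$, the last product in (S.1) equals $e^{nH(u)}\Pi_u(N)$.

We condition by Fourier inversion, as in Holst (1979). The joint characteristic function of $W(N)$ and $T_f/\sqrt n$ at $(\varphi,t)$ is

$$\exp\Big\{n\sum_\tau x_\tau(u)\big(e^{\mathrm i\langle\varphi,w_\tau\rangle+\mathrm itf_\tau/\sqrt n}-1\big)\Big\}.$$

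Finitely many $w_\tau$ generate $\mathbb Z^\ell$. For fixed $t$, the modulus is therefore at most $Ce^{-n|\varphi|^2/C}$ on $[-\pi,\pi]^\ell$. Rescale $\varphi$ by $\sqrt n$ and apply dominated convergence. Uniformly on compact sets, this gives

$$\Pi_u(W=nu)\sim(2\pi n)^{-\ell/2}\det\Sigma(u)^{-1/2},$$

together with the stated normal limit under $\Pi_u(\cdot\mid W=nu)$.

Under $\Pi_u$, every statistic $T_f$ has central moments of order $2j$ that are $O(n^j)$. Also $n\sum_{|\tau|>\log n}x_\tau(u)$ decays faster than any power of $n$. These bounds survive conditioning on an event of probability of order $n^{-\ell/2}$. So each coordinate and each moment of $N/n$ converges, and (S.2) holds in conditional probability by Scheffé's lemma.

By Lemma S.1, the factor $G(N)\le1$ converges in conditional probability to $G_0(x(u))$. The conditional laws of $N$ under the model and under $\Pi_u$ thus differ by $o(1)$ in total variation. Stirling's formula in (S.1) now gives (S.4), with $\kappa$ proportional to $G_0(x(u))\prod_ce_c(u)^{1/2}\det\Sigma(u)^{-1/2}$.

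For (S.5), use $G\le1$ and $j!\le e\sqrt{j+1}\,(j/e)^j$. The sum over $W(N)=nu$ of the last product in (S.1) is at most $e^{n\{\Lambda(\eta)-\langle\eta,u\rangle\}}$ for every $\eta$, and hence at most $e^{nH(u)}$. ∎

Lemmas S.2 and S.3 imply that $\hat u$ lies outside any fixed neighborhood of the maximizers of $F$ with exponentially small probability.

### S.3 Proofs of Theorems 3.1 and 3.3

**Step 1: normality.** Let $u$ be a maximizer with negative definite Hessian, and let $x=x(u)$. By (S.4) and a Riemann sum, $\sqrt n(\hat u-u)$ is asymptotically normal given $\Omega_x$, with covariance $(-\nabla^2F(u))^{-1}$ on $U_0$. In a noncritical model, the same sums show that the limits of $P(\Omega_x)$ are proportional to $\kappa(u)\det(-\nabla^2F(u))^{-1/2}$ and sum to one.

The derivative of $x(u)$ in direction $a\in U_0$ is $\delta^a_\tau=x_\tau\langle\Sigma^{-1}a,w_\tau\rangle$. Write $\langle f,\delta\rangle=\sum_\tau f_\tau\delta_\tau$. Lemma S.3 and the delta method show that $T_f$ is asymptotically normal, with $\mu_x=\langle f,x\rangle$ and

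$$V_x=\omega^2+\max_{a\in U_0}\big\{2\langle f,\delta^a\rangle+\nabla^2F(u)[a,a]\big\}.$$

Let $\mathcal T$ be the space of balanced $\delta$ with $\sum_\tau\delta_\tau^2/x_\tau<\infty$ whose actor coordinates sum to zero. On it define

$$Q(\delta)=\sum_\tau\frac{\delta_\tau^2}{x_\tau}-\sum_c\frac{e_c(\delta)^2}{e_c(x)} .$$

Each $\delta\in\mathcal T$ decomposes as $\delta^a+\delta^\perp$, with $a=W(\delta)$ and $W(\delta^\perp)=0$. The two parts are orthogonal with weights $1/x_\tau$, so

$$Q(\delta)=-\nabla^2F(u)[a,a]+\sum_\tau(\delta^\perp_\tau)^2/x_\tau .$$

This identity holds at any phase. It shows that $Q\ge0$, and that $Q$ is positive definite exactly when the Hessian is negative definite. In that case

$$V_x=\max_{\delta\in\mathcal T}\{2\langle f,\delta\rangle-Q(\delta)\}. \tag{S.6}$$

If $V_x=0$, then $f$ annihilates $\mathcal T$. Since $\mathcal T$ contains $N(y)-N(y')$ for all $y,y'\in\mathcal Y_n$, the statistic $T_f$ is then constant.

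**Step 2: the matrix $M$.** Let $x$ be any phase. Suppose $\xi=(p,q,\xi_0)$ solves $M(x)\xi=g_f(x)$, and put $\delta_\tau=x_\tau(f_\tau+\langle r_\tau,\xi\rangle)$. The equation says that

$$\sum_\tau\delta_\tau r_\tau=\sum_ce_c(x)(p_c+q_c)v_c .$$

Equivalently, $\delta\in\mathcal T$ and $e_c(\delta)=e_c(x)(p_c+q_c)$. Substituting into the bilinear form of $Q$ gives

$$Q(\delta,\delta')=\langle f,\delta'\rangle\quad\text{for all }\delta'\in\mathcal T. \tag{S.7}$$

We claim that $M(x)$ is invertible if and only if $Q$ is positive definite.

Suppose $Q$ is positive definite and $M\xi=0$. Then (S.7) with $f=0$ gives $\delta=0$. Hence $p=-q$, and $\langle r_\tau,\xi\rangle=0$ for every star. The isolated actor gives $\xi_0=0$. In any tree network, assign the value $p_c$ to each membership of color $c$. These values sum to zero at every node, so removing leaves one at a time shows that they all vanish. Every color occurs in a tree network, so $\xi=0$.

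Conversely, suppose $Q(\delta)=0$ for some $\delta\ne0$. Since $Q\ge0$, the functional $Q(\delta,\cdot)$ vanishes on $\mathcal T$. Let $q$ and $\xi_0$ be Lagrange multipliers for the balance and actor-total constraints, and put $p_c=e_c(\delta)/e_c(x)-q_c$. Then $\delta_\tau=x_\tau\langle r_\tau,\xi\rangle$, so $\xi\ne0$, and $M\xi=0$. This proves the claim.

In the positive definite case, (S.7) identifies the maximizer in (S.6). Therefore $V_x=\langle f,\delta\rangle=V(f;x)$. By (S.2), all the sums in $\hat V(f)$ converge to their values at $x$, and all colors occur with probability tending to one. Hence $\hat V(f)\to V_x$. This proves Theorem 3.1 at the model's own level.

**Step 3: the series.** Lemma S.1(b) gives

$$C_z(f,f')=\sum_\tau x_\tau f_\tau f'_\tau+z\,\bar g_f^\top(J-zA)^{-1}\bar g_{f'},$$

which is rational in $z$. Put

$$M_z=\begin{pmatrix}z^{-1}J-A&-\bar g_{\mathbb 1}\\-\bar g_{\mathbb 1}^\top&-1\end{pmatrix},$$

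so that $M_1=M(x)$. The Schur complement of the upper left block is $-C_z(\mathbb 1,\mathbb 1)$. Block inversion yields

$$\sum_\tau x_\tau f_\tau^2+g_f^\top M_z^{-1}g_f=C_z(f,f)-\frac{C_z(f,\mathbb 1)^2}{C_z(\mathbb 1,\mathbb 1)} .$$

When $M(x)$ is invertible, letting $z\to1$ proves (3.2). At any phase, taking determinants gives

$$\det M(x)=-\det J\cdot\lim_{z\to1}\det(I-z\Gamma)\,C_z(\mathbb 1,\mathbb 1). \tag{S.8}$$

**Step 4: higher levels.** Let primes denote objects at level $(h,\Delta)$, and let $x$ be a phase of the noncritical model at level $(h_0,\Delta_0)$. The model has the form (2.1) at both levels, and $\hat u$ is a linear function of $\hat u'$.

Given $\Omega_x$, Lemma S.1(b) shows that $\hat u'$ converges in probability to a constant $u'$. Since $P(\Omega_x)$ is bounded away from zero, $u'$ must maximize $F'$. Let $x'$ be the corresponding phase. By Lemma S.3, condition (S.2) holds in probability at both levels given $\Omega_x$. The network is uniform given either set of counts, so Lemma S.1 applies at both levels.

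Cycle counts in the incidence graph do not depend on the level. Hence $\operatorname{tr}\Gamma^j=\operatorname{tr}(\Gamma')^j$ for all $j>2L$. The two matrices therefore have the same nonzero eigenvalues, with multiplicities, and

$$\det(I-z\Gamma)=\det(I-z\Gamma').$$

Path counts do not depend on the level either, so $C_z(\mathbb 1,\mathbb 1)$ is the same for both. By (S.8), $M'(x')$ is invertible because $M(x)$ is. Step 2 then shows that the Hessian of $F'$ at $u'$ is negative definite.

Steps 1–3 now apply at the higher level, conditionally on $\hat u'$ lying in a small ball around $u'$. That event is contained in $\Omega_x$, and its probability given $\Omega_x$ tends to one. Both theorems follow. ∎

### S.4 Proofs of the remaining results

*Proof of Proposition 3.2.* Every maximizer $u$ of $F_\eta$ lies in $U^\circ$ and satisfies $-\nabla F(u)=\eta$. If its Hessian is singular, then $\eta$ is a critical value of $-\nabla F$. These values form a null set by Sard's theorem.

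Each maximizer also gives a subgradient of the finite convex function $\eta\mapsto\max_UF_\eta$. This function is differentiable almost everywhere, so the maximizer is unique for almost every $\eta$.

Finally, suppose the maximizer is unique and nondegenerate. By upper semicontinuity and the decay in Lemma S.2, all maximizers for nearby $\eta$ lie in a small ball on which the Hessian is negative definite. This proves openness. ∎

*Proof of Corollary 4.1.* Let $\mu$ be the common limit of $T/n$, and let $Z_n=(T-n\mu)/\sqrt n$. This is a linear function of $\hat u$ up to centering and scaling. Insert $e^{\langle t,Z_n\rangle}$ into the Riemann sum of Step 1, and control the tails by (S.5). Under the fitted model at $\vartheta^\circ$ we obtain

$$\log \mathrm E\,e^{\langle t,Z_n\rangle}\to\tfrac12t^\top V^\circ t\quad\text{for all }t .$$

Moments therefore converge, which gives the claim about the information.

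The log-likelihood ratio of $\vartheta^\circ+t/\sqrt n$ to $\vartheta^\circ$ is concave in $t$ and equals $\langle t,Z_n\rangle-\frac12t^\top V^\circ t+o(1)$. Under the true model $Z_n\to N(0,V)$, by Theorem 3.1. Maximizers of concave functions with such an expansion satisfy $\hat t=(V^\circ)^{-1}Z_n+o_P(1)$ (Hjort and Pollard, 1993). ∎

*Proof of Theorem 4.2.* Let $I=\max_UF_\eta-F_\eta$. This function is nonnegative, analytic and nonconstant on the convex set $U^\circ$, and its zero set is nonempty and compact. Let $\chi\ge0$ be smooth, with compact support in $U^\circ$, and equal near the zero set to the function $\kappa$ of Lemma S.3 for the model $\theta^\eta$.

We use the following consequence of resolution of singularities (Watanabe, 2009, Chapter 7). For such $I$ and $\chi$, there are $C_0>0$, a rational $\lambda>0$ and an integer $m\ge1$ such that

$$Z(t):=\int\chi e^{-tI}\sim C_0t^{-\lambda}(\log t)^{m-1}\qquad(t\to\infty).$$

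Near a zero $u$ we have $I(u')\le C|u'-u|^2$. Hence $Z(t)\ge t^{-d/2}/C$ and $\lambda\le d/2$. In the noncritical case, Laplace's method gives $\lambda=d/2$.

Because $I\ge0$ has bounded Hessian near its zeros, $|\nabla I|^2\le CI$ there. So $nI$ varies by $o(1)$ over each lattice cell that meets $\{nI\le\log^2n\}$. The remaining cells are negligible in both sums and integrals, by the lower bound on $Z$. Thus (S.4) and (S.5) give, for $s\ge0$,

$$\mathrm E\,e^{-snI(\hat u)}=(1+o(1))\frac{Z((1+s)n)}{Z(n)}\to(1+s)^{-\lambda}.$$

Therefore $D_n(\eta)=2nI(\hat u)\to\chi^2_{2\lambda}$. This law is stochastically no larger than $\chi^2_d$, which proves the coverage claim.

With probability tending to one, $\hat u$ lies in a fixed compact subset of $U^\circ$, near which $\nabla^2F$ is bounded. Take any $\eta'\in R_n$. The gradient of $F_{\eta'}$ at $\hat u$ is $\eta'-\hat\eta$. Moving a distance $n^{-1/2}$ in that direction gives

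$$n^{-1/2}|\eta'-\hat\eta|-\frac Cn\le\max_UF_{\eta'}-F_{\eta'}(\hat u)\le\frac{\chi^2_{d,1-\alpha}}{2n}.$$

Hence $|\eta'-\hat\eta|\le Cn^{-1/2}$. ∎
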